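\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title{Short signatures of residues and polynomials modulo a prime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{\bf Introduction}

It is a classical consequence of Weil's theorem, whose first cases go back to
Davenport \cite{D}, that every pattern of $L$ signs is taken
$p/2^L+O(L\sqrt p)$ times by the string of Legendre symbols
$$
\Big(\frac{x+1}p\Big),\ \Big(\frac{x+2}p\Big),\ \dots,\ \Big(\frac{x+L}p\Big)
$$
when $x$ runs through $\Fp$ (see \cite{P}). This string is called the
\textit{signature} of length $L$ of $x$. A very short signature is thus shared
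by many residues. How long must it be in order to identify $x$?

Counting shows that a length of order $\log p$ is necessary. Boneh and Lipton
\cite{BL} conjectured, in their work on black-box fields, that a length of order
$(\log p)^2$ is sufficient. The question also concerns the pseudorandom generator
of Damg\aa rd \cite{Da}, whose key is $x$ and whose output is the signature.

The known sufficient lengths are powers of $p$. Shoup \cite{S} showed that
$O(\sqrt p\log p)$ symbols distinguish any two residues. Russell and Shparlinski
\cite{RS} obtained a length $p^{1/2+o(1)}$ when $x+n$ is replaced by $g(n)$, for
an unknown monic squarefree polynomial $g$ of fixed degree. In the neighbouring
problem of bilinear character sums, Cochrane \cite{C} has recently lowered the
threshold from $p^{1/2}$ to $p^{2/5}$. To our knowledge no length $p^{o(1)}$ has
been shown to suffice, even for almost all $x$. A direct use of Weil's theorem
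bounds the number of pairs with equal signatures by $O(p(\log p)^2)$ (see Lemma
\ref{base}). This exceeds the number of residues, so it leaves room for almost
every $x$ to have a twin.

In this paper we prove that a polylogarithmic length suffices for almost all $x$.
In section \ref{s3} we show that the number of pairs $x\ne y$ with the same
signature of length $L$ is
$$
O\big(p(\log p)^4/L\big).
$$
Hence $(\log p)^{4+\varepsilon}$ consecutive symbols identify all but $o(p)$
residues. More generally, for any non-trivial character, $(\log p)^{2r+2+\varepsilon}$
consecutive values identify almost every monic squarefree polynomial of degree $r$.
This falls short of the conjecture of Boneh and Lipton, which allows no exception
and has the exponent $2$.

In section \ref{s4} we deduce the asymptotic mean square of the traces of Frobenius
in a thin family of hyperelliptic curves. In section \ref{s5} we show that when
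$\log L/\sqrt{\log p}$ tends to infinity, almost every signature is nearly
orthogonal to \textit{all} the other ones.

The main tool is an incidence inequality for affine maps with small prime slopes.
Two signatures which agree on an interval agree on all the progressions inside it,
and each progression gives another pair with equal, shorter, signatures. The
inequality shows that too many distinct pairs arise in this way. The passage from
an interval to its progressions is the device of Burgess \cite{Bu}. Dilations by
primes were used by Matom\"aki, Radziwi\l\l\ and Tao \cite{MRT} to control a
supremum inside an average over short intervals. The moment computation of section
\ref{s5} follows Davenport and Erd\H os \cite{DE}.

\section{\bf Incidence inequality and character sum estimates}

Throughout, $p$ is an odd prime and $\ee(x)=\exp(2i\pi x/p)$ for $x\in\Fp$.
For an integer $U\ge4$ we write $\mathcal P_U$ for the set of primes in $(U/2,U]$.
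By Chebyshev's estimates, $|\mathcal P_U|\gg U/\log U$.

Let $Z$ be a finite set on which the affine group of $\Fp$ acts on the right.
This means that each $(u,v)\in\Fp^\times\times\Fp$ gives a permutation
$z\mapsto z^{u,v}$ of $Z$, with
\begin{equation}\label{action}
z^{1,0}=z,\qquad (z^{u,v})^{u',v'}=z^{uu',\,uv'+v}.
\end{equation}
For $\Omega\subset Z$, we measure the density of $\Omega$ along translations by
$$
\theta(\Omega):=\max_{z\in Z}\frac1p\,|\{x\in\Fp\ :\ z^{1,x}\in\Omega\}|.
$$

\begin{prop}\label{inc}
Let $U,V$ be integers with $4\le U\le V$ and $U<p$. For $E,\Omega\subset Z$, let
$I(E,\Omega)$ be the number of triples $(z,u,v)$ such that $z\in E$,
$u\in\mathcal P_U$, $0\le v<V$ and $z^{u,v}\in\Omega$. Then
$$
\frac{I(E,\Omega)}{|\mathcal P_U|\,V}\le\theta(\Omega)|E|
+c_0\Big(\frac{|E||\Omega|\log p}{U}\Big)^{1/2},
$$
where $c_0$ is an absolute constant.
\end{prop}

When $Z=\Fp$ and $z^{u,v}=(z-v)/u$, the quantity $I(E,\Omega)$ counts the incidences
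between the points of $E\times\Omega$ and a family of lines. We shall apply the
proposition to a set $Z$ of pairs of polynomials.

For $\xi\in\Fp$ put $m(\xi):=V^{-1}\sum_{0\le v<V}\ee(\xi v)$. We need the
following bound.

\begin{lemma}\label{div}
Let $U,V$ be as in Proposition \ref{inc}. For any $\zeta\in\Fp^\times$,
$$
\frac1{|\mathcal P_U|}\sum_{u\in\mathcal P_U}|m(\zeta/u)|^2\ll\frac{\log p}U,
$$
with an absolute implied constant.
\end{lemma}

\begin{proof}
We represent $\zeta$ and $\xi_u:=\zeta/u$ by non-zero integers of absolute value less
than $p/2$. Then $u\xi_u=\zeta+lp$ for some integer $l=l(u)$, and
$0<|\zeta+lp|<p^2$. Since the prime $u>U/2$ divides $\zeta+lp$, a given $l$ comes
from at most $2\log p/\log(U/2)$ values of $u$.

If $l=0$ we use $|m(\xi_u)|\le1$. If $l\ne0$, then $|\xi_u|\ge(|l|-\frac12)p/U$, and
summing the geometric series gives
$$
|m(\xi_u)|\le\frac p{2V|\xi_u|}\le\frac{U}{V(2|l|-1)}\le\frac1{2|l|-1}.
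$$
Therefore
$$
\sum_{u\in\mathcal P_U}|m(\xi_u)|^2\le\frac{2\log p}{\log(U/2)}
\Big(1+2\sum_{l\ge1}\frac1{(2l-1)^2}\Big)\ll\frac{\log p}{\log U}.
$$
It remains to divide by $|\mathcal P_U|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{inc}]
We work in $\ell^2(Z)$ with the counting measure. For $\zeta\in\Fp$, let $H_\zeta$ be
the space of the functions $\phi$ satisfying $\phi(z^{1,x})=\ee(\zeta x)\phi(z)$ for all
$z$ and $x$. These spaces are pairwise orthogonal, since translations act
unitarily. Let $f$ be the indicator function of $\Omega$ and
$$
f_\zeta(z):=\frac1p\sum_{x\in\Fp}f(z^{1,x})\ee(-\zeta x).
$$
Then $f_\zeta\in H_\zeta$ and $f=\sum_\zeta f_\zeta$, so that
$\sum_\zeta\|f_\zeta\|^2=|\Omega|$. Moreover $0\le f_0\le\theta(\Omega)$.

Define
$$
D_u\phi(z):=\phi(z^{u,0}),\qquad
T\phi(z):=\frac1{|\mathcal P_U|V}\sum_{u\in\mathcal P_U}\ \sum_{0\le v<V}\phi(z^{u,v}).
$$
By \eqref{action} we have $z^{u,v}=(z^{1,v})^{u,0}=(z^{u,0})^{1,v/u}$, whence
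$$
f_\zeta(z^{u,v})=D_uf_\zeta(z^{1,v})=\ee(\zeta v/u)\,D_uf_\zeta(z).
$$
In particular $D_uf_\zeta$ lies in $H_{\zeta/u}$. It has the same norm as $f_\zeta$.
Averaging over $u$ and $v$, and grouping the terms according to $\xi=\zeta/u$, we get
$$
T(f-f_0)=\sum_{\xi\ne0}\frac{m(\xi)}{|\mathcal P_U|}\sum_{u\in\mathcal P_U}D_uf_{u\xi}.
$$
The term of index $\xi$ lies in $H_\xi$. By orthogonality, the Cauchy-Schwarz
inequality and Lemma \ref{div},
\begin{align*}
\|T(f-f_0)\|^2&\le\sum_{\xi\ne0}\frac{|m(\xi)|^2}{|\mathcal P_U|}
\sum_{u\in\mathcal P_U}\|f_{u\xi}\|^2\\
&=\sum_{\zeta\ne0}\frac{\|f_\zeta\|^2}{|\mathcal P_U|}
\sum_{u\in\mathcal P_U}|m(\zeta/u)|^2\ll\frac{|\Omega|\log p}U.
\end{align*}
Finally $Tf_0\le\theta(\Omega)$ everywhere, hence
$$
\frac{I(E,\Omega)}{|\mathcal P_U|\,V}=\sum_{z\in E}Tf(z)
\le\theta(\Omega)|E|+|E|^{1/2}\|T(f-f_0)\|,
$$
and the proposition follows.
\end{proof}

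We also use two standard forms of the Riemann hypothesis for curves. For the first
see \cite[Theorem 5.41]{LN}, and for the second see \cite[Chapter 4]{R}. Characters are
extended by zero, and $\mathcal M_r$ is the set of monic polynomials of degree $r$
in $\Fp[t]$.

\begin{prop}[Weil]\label{weil}
{\rm(i)} Let $\chi$ be a character of $\Fp^\times$ of order $d\ge2$. Let $G\in\Fp[x]$ be
monic, with $s$ distinct roots in $\overline{\mathbb F}_p$, and not a $d$-th power.
Then
$$
\Big|\sum_{x\in\Fp}\chi(G(x))\Big|\le(s-1)\sqrt p.
$$

{\rm(ii)} Let $\psi$ be a non-principal Dirichlet character of $\Fp[t]$ to a modulus
of degree $s$. Then $\sum_{r\ge0}X^r\sum_{g\in\mathcal M_r}\psi(g)$ is a polynomial of
degree at most $s-1$, whose inverse roots have absolute value at most $\sqrt p$. In
particular
$$
\Big|\sum_{g\in\mathcal M_r}\psi(g)\Big|\le s^rp^{r/2}.
$$
\end{prop}

\section{\bf Signatures of polylogarithmic length}\label{s3}

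From now on $r\ge1$ is a fixed integer, and implied constants depend at most on $r$.
Let $\chi$ be a character of $\Fp^\times$ of order $d\ge2$. We denote by $\mathcal S_r$
the set of squarefree elements of $\mathcal M_r$. It has at least $p^r-p^{r-1}$
elements. The \textit{signature of length $L$} of $g\in\mathcal S_r$ is
$$
\big(\chi(g(1)),\dots,\chi(g(L))\big).
$$
For $r=1$, $d=2$ and $g(t)=t+x$, this is the signature of $x$.

We let
$$
Z:=\{(g,h)\in\mathcal S_r^2\ :\ g\ne h\}.
$$
The substitution $g^{u,v}(t):=u^{-r}g(ut+v)$, applied to both components, defines an
action on $Z$ which satisfies \eqref{action}. For $z=(g,h)\in\mathcal M_r^2$ and
$n\in\Fp$ we put
$$
\epsilon_z(n):=\chi(g(n))\overline{\chi(h(n))}.
$$
The factors $\chi(u^{-r})$ cancel, so that
\begin{equation}\label{equiv}
\epsilon_{z^{u,v}}(n)=\epsilon_z(un+v).
\end{equation}

\begin{defi}
A pair $z\in Z$ is a \textit{collision of length $L$} if $\epsilon_z(n)\in\{0,1\}$ for
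$1\le n\le L$. The number of these collisions is denoted by $N(L)$.
\end{defi}

Two distinct elements of $\mathcal S_r$ with the same signature form a collision.
Our main result is the following.

\begin{thm}\label{main}
Let $k=\lceil r\log p/\log d\rceil$. For any integer $L$ with $10rk\le L\le p$, we have
$$
N(L)\ll\frac{p^rk^{2r+1}\log p}L\ll\frac{p^r(\log p)^{2r+2}}L.
$$
In particular, if $L/(\log p)^{2r+2}$ tends to infinity, then all but $o(p^r)$ elements
of $\mathcal S_r$ share their signature of length $L$ with no other element of
$\mathcal S_r$.
\end{thm}

We begin with two lemmas. The first one controls the sums along translations. We use
the convention $0^0=1$.

\begin{lemma}\label{fibre}
Let $z\in Z$ and let $k$ be a positive integer with $2rk<p$. Let
$e_1,\dots,e_k\in\{0,\dots,d-1\}$, and assume that exactly $s\ge1$ of them are
non-zero. Then
$$
\Big|\sum_{x\in\Fp}\prod_{n=1}^k\epsilon_z(x+n)^{e_n}\Big|\le2rs\sqrt p.
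$$
\end{lemma}

\begin{proof}
Write $z=(g,h)$. The summand is $\chi(G(x))$, where
$$
G(x)=\prod_{n=1}^k\big(g(x+n)h(x+n)^{d-1}\big)^{e_n}
$$
has at most $2rs$ distinct roots. By Proposition \ref{weil}(i), it is enough to show
that $G$ is not a $d$-th power.

For $\alpha\in\overline{\mathbb F}_p$, let $\nu(\alpha)$ be the order of $g/h$ at
$\alpha$. As $g$ and $h$ are distinct, monic and squarefree, $\nu$ takes its values in
$\{0,\pm1\}$, and its support has between $1$ and $2r$ elements. There is an $\alpha$
in this support such that $\nu(\alpha+i)=0$ for $1\le i<k$. Otherwise we could make
$2r$ successive steps inside the support, each adding an integer in $[1,k-1]$. Since
$2rk<p$, this would give $2r+1$ distinct points.

Let $n_0$ be the least index with $e_{n_0}\ne0$. Modulo $d$, the order of $G$ at
$\alpha-n_0$ is
$$
\sum_{n=n_0}^ke_n\nu(\alpha+n-n_0)=\pm e_{n_0},
$$
which is not divisible by $d$.
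\end{proof}

\begin{lemma}\label{base}
Let $k=\lceil r\log p/\log d\rceil$ and
$$
\Omega_0:=\{z\in Z\ :\ \epsilon_z(n)=1\text{ for }1\le n\le k\}.
$$
If $2rk<p$, then
$$
|\Omega_0|\le2k^{2r}p^r\qquad\text{and}\qquad
\theta(\Omega_0)\le\frac1p+\frac{2rk}{\sqrt p}.
$$
\end{lemma}

\begin{proof}
For $z\in\mathcal M_r^2$ put
$$
w(z):=\prod_{n=1}^k\Big(\frac1d\sum_{e=0}^{d-1}\epsilon_z(n)^e\Big).
$$
The $n$-th factor equals $1$ if $\epsilon_z(n)=1$, equals $1/d$ if $\epsilon_z(n)=0$,
and vanishes otherwise. Thus $w\ge0$, and $w=1$ on $\Omega_0$. Expanding the product,
we obtain
$$
|\Omega_0|\le\sum_{z\in\mathcal M_r^2}w(z)
=\frac1{d^k}\sum_{0\le e_1,\dots,e_k<d}
\Big|\sum_{g\in\mathcal M_r}\prod_{n=1}^k\chi(g(n))^{e_n}\Big|^2.
$$
Suppose that the $e_n$ are not all zero. By the Chinese remainder theorem, the inner
product is then a non-principal character modulo $\prod_{e_n\ne0}(t-n)$. Proposition
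\ref{weil}(ii) gives
$$
|\Omega_0|\le d^{-k}p^{2r}+k^{2r}p^r,
$$
and the first bound follows from $d^k\ge p^r$.

For $z\in Z$, the same expansion together with \eqref{equiv} and Lemma \ref{fibre} gives
$$
\frac1p\sum_{x\in\Fp}w(z^{1,x})\le d^{-k}+\frac{2rk}{\sqrt p}.
$$
This implies the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $p$ is large in terms of $r$. Since $k\ll\log p$, we then have
$2rk<p$, and $\theta(\Omega_0)\le1/4$ by Lemma \ref{base}. Let $E$ be the set of
collisions of length $L$, and choose
$$
U=\lfloor L/(2k)\rfloor,\qquad V=\lfloor L/2\rfloor.
$$
Then $4\le U\le V<p$ and $V\ge4rk$.

Fix $z=(g,h)\in E$ and $u\in\mathcal P_U$. For $0\le v<V$ and $1\le n\le k$, the integer
$un+v$ lies in $[1,L]$. By \eqref{equiv}, we have $z^{u,v}\in\Omega_0$ unless one of
these $k$ integers is a root of $gh$ modulo $p$. This excludes at most $2rk\le V/2$
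values of $v$. Hence
$$
I(E,\Omega_0)\ge\tfrac12|E||\mathcal P_U|V.
$$
Comparing with Proposition \ref{inc}, we get
$$
\frac{|E|}2\le\frac{|E|}4+c_0\Big(\frac{|E||\Omega_0|\log p}U\Big)^{1/2}.
$$
By Lemma \ref{base} and the inequality $U\ge L/(4k)$, it follows that
$$
N(L)=|E|\le16c_0^2\,\frac{|\Omega_0|\log p}U\ll\frac{p^rk^{2r+1}\log p}L.
$$
A polynomial which shares its signature is the first component of a collision, so
there are at most $N(L)$ such polynomials. This gives the last assertion.
\end{proof}

\section{\bf Further results on signatures}\label{s4}

For $J\subset\{1,\dots,L\}$, let
$$
a_J:=\sum_{x\in\Fp}\prod_{n\in J}\Big(\frac{x+n}p\Big).
$$
The affine curve $y^2=\prod_{n\in J}(x+n)$ has $p+a_J$ points over $\Fp$, and Weil's
theorem gives $a_J^2\le|J|^2p$ when $J$ is not empty. The symplectic model of Katz and
Sarnak \cite{KS} predicts that $a_J^2$ is close to $p$ on average. We can confirm this
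when the branch points are confined to an interval of polylogarithmic length.

\begin{cor}\label{var}
For $10\lceil\log_2p\rceil\le L\le p$, we have
$$
\frac1{2^L}\sum_{J\subset\{1,\dots,L\}}a_J^2=p-\frac L2+O\Big(\frac{p(\log p)^4}L\Big).
$$
\end{cor}

\begin{proof}
The left-hand side equals
$$
\sum_{x,y\in\Fp}\ \prod_{n=1}^L\frac12\Big(1+\Big(\frac{(x+n)(y+n)}p\Big)\Big).
$$
For $x=y$, the product is $1/2$ if $-x\in\{1,\dots,L\}$ and is $1$ otherwise. These
terms contribute $p-L/2$. For $x\ne y$ the product lies in $[0,1]$, and it vanishes
unless $(t+x,t+y)$ is a collision of length $L$. We conclude by Theorem \ref{main}
with $r=1$ and $d=2$.
\end{proof}

We return to general $r$ and $\chi$. A string of $\ell$ character values can take at
most $(d+1)^\ell$ forms. Hence identifying almost every element of $\mathcal S_r$
requires $\gg k$ values, where $k=\lceil r\log p/\log d\rceil$. This order is attained
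by the union of two short progressions.

\begin{prop}\label{two}
Let $\varepsilon>0$ be fixed and $U=\lceil(\log p)^{4r+1+\varepsilon}\rceil$. As $p$
tends to infinity, a proportion $1-o(1)$ of the pairs $(u,v)$ with $u\in\mathcal P_U$
and $0\le v<U$ have the following property. The $2k$ values
$$
\chi(g(n)),\quad\chi(g(un+v))\qquad(1\le n\le k)
$$
determine $g$ within $\mathcal S_r$, for all but $o(p^r)$ polynomials $g\in\mathcal S_r$.
\end{prop}

\begin{proof}
Let $B(u,v)$ be the number of polynomials which are not determined. At most
$2kp^{r-1}$ elements of $\mathcal S_r$ vanish at one of the $2k$ points. If $g$ is not
one of them and $h\ne g$ gives the same values, then $z=(g,h)$ and $z^{u,v}$ both lie
in $\Omega_0$. We apply Proposition \ref{inc} with $V=U$ and $E=\Omega=\Omega_0$. By
Lemma \ref{base}, the mean value of $B(u,v)$ is
$$
\ll kp^{r-1}+k^{2r}p^r\Big(\frac k{\sqrt p}+\Big(\frac{\log p}U\Big)^{1/2}\Big)=o(p^r).
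$$
Markov's inequality completes the proof.
\end{proof}

\section{\bf Nearly orthogonal signatures}\label{s5}

For somewhat larger $L$, we can replace equality of two signatures by any noticeable
correlation. For $0<\eta\le1$, let $N(L,\eta)$ be the number of pairs $(g,h)\in Z$ such
that
\begin{equation}\label{corr}
\Big|\sum_{n=1}^L\chi(g(n))\overline{\chi(h(n))}\Big|\ge\eta L.
\end{equation}

\begin{thm}\label{orth}
There is a constant $C=C(r)$ with the following property. Let $0<\eta\le1$ and
$$
K=\exp\Big(C\sqrt{\log p\,\log(2/\eta)}\Big).
$$
Then $N(L,\eta)\le p^rK/L$ for every integer $L$ with $K\le L\le p$.
\end{thm}

\begin{proof}
We first fix the parameters. Put $\lambda=\log(2/\eta)$ and $Q=\sqrt{\lambda\log p}$,
so that $K=\exp(CQ)$. We take $C\ge1$. Then $K\le p$ implies $\lambda\le Q\le\log p$.
Let
$$
j=\Big\lceil\sqrt{(\log p)/\lambda}\Big\rceil,\qquad
k=\big\lceil64\eta^{-3}j^2p^{r/j}\big\rceil,\qquad
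U=\Big\lfloor\frac{\eta L}{8k}\Big\rfloor,\qquad V=L.
$$
We have $j\lambda\le2Q$, $(\log p)/j\le Q$ and $Q\gg\sqrt{\log p}$. Consequently
\begin{equation}\label{sizes}
\max\big\{\eta^{-1},\ j,\ k,\ (2/\eta)^{2j},\ \log p\big\}\le\exp(O(Q)),
\end{equation}
with an implied constant independent of $C$. As $p\ge L\ge\exp(CQ)$, a large enough
$C$ ensures that
\begin{equation}\label{conds}
U\ge4,\qquad2rk<p,\qquad\sqrt p\ge256r\eta^{-3}.
\end{equation}

Let $E$ be the set of pairs in $Z$ satisfying \eqref{corr}. We put
$$
S(z):=\sum_{n=1}^k\epsilon_z(n),\qquad
\Omega:=\{z\in Z\ :\ |S(z)|\ge\eta k/2\},
$$
and we estimate in turn $I(E,\Omega)$, $\theta(\Omega)$ and $|\Omega|$.

Let $z\in E$ and $u\in\mathcal P_U$. For $1\le n\le k$, the sum
$\sum_{0\le v<L}\epsilon_z(un+v)$ differs from $\sum_{v=1}^L\epsilon_z(v)$ by at most
$2kU\le\eta L/4$. Summing over $n$ and using \eqref{equiv}, we get
$$
\Big|\sum_{0\le v<L}S(z^{u,v})\Big|\ge\tfrac34\eta kL.
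$$
Since $|S|\le k$, at least $\eta L/4$ values of $v$ satisfy $z^{u,v}\in\Omega$. Thus
\begin{equation}\label{low}
I(E,\Omega)\ge\tfrac14\eta|E||\mathcal P_U|V.
\end{equation}

Next let $z\in Z$. We expand $|S(z^{1,x})|^2$ and write
$\overline{\epsilon_z}=\epsilon_z^{d-1}$. Lemma \ref{fibre} with $s=2$ applies to the
off-diagonal terms, and gives
$$
\frac1p\sum_{x\in\Fp}|S(z^{1,x})|^2\le k+\frac{4rk^2}{\sqrt p}.
$$
By the choice of $k$ and \eqref{conds}, it follows that
\begin{equation}\label{theta}
\theta(\Omega)\le\frac4{\eta^2}\Big(\frac1k+\frac{4r}{\sqrt p}\Big)\le\frac\eta8.
\end{equation}

To bound $|\Omega|$ we use the identity
$$
\sum_{z\in\mathcal M_r^2}|S(z)|^{2j}=\sum_{1\le n_1,\dots,n_{2j}\le k}
\Big|\sum_{g\in\mathcal M_r}\prod_{i=1}^j\chi(g(n_i))\overline{\chi(g(n_{j+i}))}\Big|^2.
$$
The inner product is a Dirichlet character modulo the product of the distinct factors
$t-n_i$. If some value occurs exactly once among the $n_i$, this character is
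non-principal. The corresponding term is then at most $(2j)^{2r}p^r$, by Proposition
\ref{weil}(ii). The other tuples take at most $j$ distinct values, so there are at most
$k^jj^{2j}$ of them, and each contributes at most $p^{2r}$. Since
$(j^2/k)^j\le p^{-r}$, we obtain
\begin{equation}\label{size}
|\Omega|\le\Big(\frac2{\eta k}\Big)^{2j}\big(k^jj^{2j}p^{2r}+k^{2j}(2j)^{2r}p^r\big)
\le2(2j)^{2r}(2/\eta)^{2j}p^r.
\end{equation}

Proposition \ref{inc}, combined with \eqref{low} and \eqref{theta}, yields
$$
\frac{\eta|E|}8\le c_0\Big(\frac{|E||\Omega|\log p}U\Big)^{1/2}.
$$
Using $U\ge\eta L/(16k)$, \eqref{size} and \eqref{sizes}, we conclude that
$$
|E|\ll\eta^{-3}k(2j)^{2r}(2/\eta)^{2j}(\log p)\frac{p^r}L\le\exp(O(Q))\frac{p^r}L.
$$
For $C$ large enough, this gives $|E|\le p^rK/L$.
\end{proof}

In the next statement the maximum is taken inside the average.

\begin{cor}\label{sup}
Let $L=L(p)\le p$ be such that $\log L/\sqrt{\log p}$ tends to infinity. Then, uniformly
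in $\chi$,
$$
\frac1{p^r}\sum_{g\in\mathcal S_r}\ \max_{\substack{h\in\mathcal S_r\\h\ne g}}
\Big|\sum_{n=1}^L\chi(g(n))\overline{\chi(h(n))}\Big|=o(L).
$$
If $L\ge p^\delta$ with $0<\delta\le1$, the left-hand side is
$O(Lp^{-c\delta^2})$ for some $c=c(r)>0$.
\end{cor}

\begin{proof}
The maximum is less than $\eta L$ for all but $N(L,\eta)$ polynomials $g$, and it never
exceeds $L$. By Theorem \ref{orth}, the left-hand side is therefore at most $\eta L+K$
whenever $K\le L$. For each fixed $\eta$ we have $K=o(L)$, which proves the first
assertion.

For the second one take $\eta=2p^{-\delta^2/(4C^2)}$. If $\eta>1$ there is nothing to
prove. Otherwise $K=p^{\delta/2}\le Lp^{-\delta/2}$, and the result follows with
$c=1/(4C^2)$.
\end{proof}

\section{\bf Concluding remarks}

1. Our method does not remove the exceptional residues. Let $r=1$ and $d=2$. One
collision of length $2L$ gives, by translation, $L$ collisions of length $L$. Theorem
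\ref{main} then implies only $L\ll\sqrt p(\log p)^2$, which is slightly weaker than the
bound of \cite{S}.

2. In the same case, the four logarithms in Theorem \ref{main} arise as follows. Two
come from Weil's bound in Lemma \ref{base}, one from the length $k$ of the progressions,
and one from the count of prime divisors in Lemma \ref{div}. For characters of large
order the first three disappear. If $d\ge p^\delta$ with $\delta>0$ fixed, then $k$ is
bounded, and almost every element of $\mathcal S_r$ is determined as soon as $L/\log p$
tends to infinity.

3. By \eqref{equiv}, Theorems \ref{main} and \ref{orth} remain true when $\{1,\dots,L\}$
is replaced by any arithmetic progression of $L$ distinct elements of $\Fp$. The
exceptional set then depends on the progression.

4. The restriction to squarefree polynomials is needed in the bound for $N(L)$. For
$r=d=2$, the $p(p-1)$ pairs $((t+a)^2,(t+b)^2)$ with $a\ne b$ satisfy
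$\epsilon_z(n)\in\{0,1\}$ for every $n$. They form a set which is invariant under the
whole affine group, and Lemma \ref{fibre} is what rules out such sets in $Z$.

\end{document}
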